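\documentclass[draftcls, onecolumn, journal]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Esp}{E_{\text{sp}}}
\newcommand{\Pe}{\mathsf{P}_{\text{e}}}
\newcommand{\Pem}{\mathsf{P}_{\text{e}|m}}
\newcommand{\Rcut}{R_{\text{cut}}}
\newcommand{\Rcrit}{R_{\text{crit}}}
\newcommand{\Rlist}{R_{\text{list}}}
\newcommand{\Rtwo}{R_{\text{two}}}
\newcommand{\qb}{\bar q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{List Decoding and the Exact Reliability of Pure-State Channels Below the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
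On a classical channel, list decoding attains the sphere packing exponent at every rate above the one where that exponent diverges. We show that this theorem of Elias and of Shannon, Gallager and Berlekamp is false for classical-quantum channels. Two exact results are proved for all binary pure-state channels, for their symmetric $q$-ary extensions, and for the coherent-state channel with an energy constraint: i) the reliability function equals the random coding exponent on an explicit interval below the critical rate, and ii) on an explicit subinterval, which also ends at the critical rate, no list of subexponential size improves this exponent. The failure of the classical theorem extends to some channels with full-rank states. The proof uses an auxiliary representation of the code which is built from the decoder; one step resembles Lov\'asz' handle argument, in the form used in Dalai's umbrella bound.
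\end{abstract}

\section{Introduction}

The question studied here has a complete answer for classical channels. We recall that answer first and then turn to the quantum case.

\subsection{Classical Context}

The reliability function $E(R)$ of a discrete memoryless channel lies between the random coding exponent and the sphere packing exponent,
\begin{equation*}
\max_{0\le\rho\le1}[E_0(\rho)-\rho R]\qquad\text{and}\qquad \Esp(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R].
\end{equation*}
The two agree above the critical rate $\Rcrit$ and separate below it. Exact results at positive rates below $\Rcrit$ came late. Barg and McGregor \cite{BM} and Burnashev \cite{Bur} showed, using linear programming bounds on distance distributions, that the random coding exponent of the binary symmetric channel remains exact on an interval below $\Rcrit$.

The gap disappears if the decoder may output a list of $L$ messages, as proposed by Elias \cite{Elias}. Random coding then gives the same expression with $0\le\rho\le L$, while the sphere packing bound holds for all lists of subexponential size \cite{SGB}, \cite[Problem 5.20]{Gal}. Thus, at every rate above the rate $R_\infty$ where $\Esp$ diverges, a list of bounded size attains $\Esp(R)$. This is the operational meaning of the sphere packing exponent below the critical rate.

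\subsection{Classical-Quantum Context}

Most of this picture has been extended to classical-quantum channels. The random coding bound was proved for pure states by Burnashev and Holevo \cite{BH}, with input constraints by Holevo, Sohma and Hirota \cite{HSH}, and for mixed states by Renes \cite{Renes} and by Li and Yang \cite{LY}. The sphere packing bound is due to Dalai \cite{Dalai}. So $E(R)$ is known above the critical rate.

The missing part is the list decoding theorem. Lists of subexponential size do not change the capacity \cite{Hay}. Activated non-signaling assistance attains $\Esp(R)$ with no critical rate \cite{OTB}, which suggests that lists might do the same. On the other hand, Dalai, Girardi and Lami \cite{DGL} found that the rate $R_\infty$ can be out of reach of zero-error list codes. Their result concerns zero-error codes and does not give the exponent at rates where $\Esp(R)$ is finite. We know of no earlier determination of that exponent below the critical rate for a channel that does not reduce to a classical one.

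We determine it here for the standard examples of pure-state channels. These are any two distinct non-orthogonal states, $q$ states with a common positive overlap, and coherent states with an energy constraint. Let $E_*(R)$ be the best exponent with lists of subexponential size, and let $\Rcut=E_0(1)$ be the cutoff rate. We give explicit rates $R_\tau\le\Rlist<\Rcrit$ such that
\begin{align*}
E(R)&=\Rcut-R, & R_\tau&<R\le\Rcrit,\\
E_*(R)&=\Rcut-R<\Esp(R), & \Rlist&<R<\Rcrit.
\end{align*}
Just below the critical rate, therefore, lists bring no gain at all. On the binary symmetric channel, in contrast, a list of size two already attains $\Esp(R)$ there.

A step of our proof resembles the main idea of \cite{Dalai}. One represents the codewords by auxiliary vectors and exhibits a single vector, the \emph{handle}, which is close to all of them. This forces large overlaps between the auxiliary vectors. The new ingredients here are a representation that depends on the decoder, and a differential equation that converts its overlaps into decoding errors. In between we use two tools from the theory of bounds on codes: positivity of moments, as in Sidelnikov \cite{Sid}, and the three-term recurrence behind the linear programming bound \cite{MRRW}, \cite{BN}. Auxiliary classical-quantum channels were recently used for the minimum distance problem by Alrabiah and Guruswami \cite{AG}.

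\subsection{Paper overview}

Section \ref{sec:basic} introduces the channels and the rates that appear in the results. Section \ref{sec:preview} recalls the handle argument and explains why it does not suffice as it stands. Section \ref{sec:rep} constructs the representation, and Section \ref{sec:pairs} studies the pairs of codewords that dominate its overlaps. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:two} shows that lists do help at lower rates.

\section{Basic Notions and Notations}
\label{sec:basic}

Logarithms are natural and $h$ is the binary entropy. For matrices and operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\circ$ is the entrywise product. We write $\poly(n)$ for a factor bounded by a polynomial in the block length $n$ which does not depend on the code.

\subsection{List Codes}

A code for a pure-state channel is a family of $M$ codewords, with unit state vectors $\psi_1,\ldots,\psi_M$ and Gram matrix $G(m,m')=\braket{\psi_m}{\psi_{m'}}$. A decoder with list size $L$ is a POVM $\{\Lambda_T\}$ indexed by the sets $T$ of at most $L$ messages. Put
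\begin{equation*}
A_m=\sum_{T\ni m}\Lambda_T,\qquad \Pem=1-\bra{\psi_m}A_m\ket{\psi_m},\qquad \Pe=\frac1M\sum_m\Pem .
\end{equation*}
Let $\Pe^{(n)}(R,L)$ be the infimum of $\Pe$ over all decoders and all codes of length $n$ with $M\ge e^{nR}$. We define
\begin{equation*}
E_L(R)=\limsup_{n\to\infty}-\frac1n\log\Pe^{(n)}(R,L),\qquad E(R)=E_1(R).
\end{equation*}
We define $E_*(R)$ as the supremum of the same expression over all sequences of list sizes $L=e^{o(n)}$. Thus $E\le E_2\le\cdots\le E_*$.

\subsection{The Channels}

The \emph{symmetric channel} has $q\ge2$ pure states with common inner product $c\in(0,1)$. Every channel with two distinct non-orthogonal pure states is of this form, and so is $q$-ary pulse position modulation of coherent light. Put $\qb=q-1$, $\omega=e^{2\pi i/q}$ and
\begin{equation*}
s=\frac{\qb(1-c)}{q},\qquad \beta=\frac{s}{\qb(1-s)}\in(0,1).
\end{equation*}
Up to an isometry, the state of the input $x\in\mathbb Z_q$ is
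\begin{equation*}
\sqrt{1-s}\,\sum_{b\in\mathbb Z_q}\sqrt{\lambda_b}\,\omega^{bx}\ket b,\qquad \lambda_0=1,\quad\lambda_b=\beta\ \ (b\neq0).
\end{equation*}
For $n$ uses, $\Pi_k$ is the projector on the span of the basis strings with exactly $k$ non-zero symbols.

The \emph{coherent-state channel} with mean received photon number $N>0$ has codewords $x\in\mathbb C^n$ with $\|x\|^2\le nN$. Its output is the $n$-mode coherent state of amplitude $x$. One extra mode, ignored by the decoder, brings every codeword to the maximum energy without changing any exponent. We therefore assume $\|x\|^2=nN$. Here $\Pi_k$ is the projector on total photon number $k$.

In both cases we call $k$ the \emph{level}. The weight $w_k=\|\Pi_k\psi_m\|^2$ is the same for all codewords, being binomial in the first case and Poisson in the second. If $k/n\to t$, then
\begin{equation}
\Tr\Pi_k=e^{nH(t)+o(n)},\qquad w_k=e^{-nD(t)+o(n)},
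\label{eq:HD}
\end{equation}
where
\begin{align*}
\text{symmetric:}\quad H(t)&=h(t)+t\log\qb, & D(t)&=t\log\tfrac ts+(1-t)\log\tfrac{1-t}{1-s},\\
\text{coherent:}\quad H(t)&=(1+t)\log(1+t)-t\log t, & D(t)&=t\log\tfrac tN-t+N.
\end{align*}

\subsection{Correlations and Ladder Operators}

In both channels there are operators $Y_j$ and, for each codeword, a unit vector $\alpha_m=(\alpha_{mj})_j$ such that $Y_j\psi_m=\alpha_{mj}\psi_m$. We call $\zeta(m,m')=\braket{\alpha_m}{\alpha_{m'}}$ the \emph{correlation} of the two codewords.

For the coherent-state channel, $Y_j$ is the annihilation operator of mode $j$ divided by $\sqrt{nN}$, and $\alpha_m$ is the normalized codeword.

For the symmetric channel, let $Y\ket b=\sqrt{\lambda_{b-1}/\lambda_b}\,\ket{b-1}$. This operator multiplies the state of input $x$ by $\omega^x$. For $j=(i,a)$ with $1\le i\le n$ and $1\le a\le\qb$, let $Y_j$ be $Y^a/\sqrt{\qb n}$ acting on position $i$. Codewords at Hamming distance $d$ then have $\zeta=1-qd/(\qb n)$.

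The operators $Y_{jk}=\Pi_kY_j$ are bounded, with norm $\poly(n)$ for $k\le n^2$. Evaluation on basis vectors gives
\begin{equation}
\sum_jY_{jk}^*Y_{jk}=p_k^+\Pi_{k+1}+p_k^0\Pi_k+p_k^-\Pi_{k-1},
\label{eq:ladder}
\end{equation}
where levels that do not exist have projector zero, and
\begin{align*}
\text{symmetric:}\quad &p_k^+=\frac{k+1}{\qb\beta n},\quad p_k^0=\frac{(q-2)k}{\qb n},\quad p_k^-=\frac{\beta(n-k+1)}{n},\\
\text{coherent:}\quad &p_k^+=\frac{k+1}{nN},\quad p_k^0=p_k^-=0.
\end{align*}

Let $G_k(m,m')=\bra{\psi_m}\Pi_k\ket{\psi_{m'}}$. For a fixed pair, the function $g(z)=\sum_kG_k(m,m')z^k$ depends only on the correlation:
\begin{align*}
\text{symmetric:}\quad g(z)&=(1-s)^n(1+\qb\beta z)^{n(1+\qb\zeta)/q}(1-\beta z)^{n\qb(1-\zeta)/q},\\
\text{coherent:}\quad g(z)&=e^{nN(\zeta z-1)}.
\end{align*}
Note that $g(1)=G(m,m')\neq0$. We put $\ell(\zeta,z)=\frac1n\log|g(z)|$. This expression does not depend on $n$, and for real $\zeta$ it is affine in $\zeta$.

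\subsection{Exponents and Rates}

A uniformly random codeword has average state $\bar S=\sum_kw_k\Pi_k/\Tr\Pi_k$. Let
\begin{equation*}
E_0(\rho)=\lim_{n\to\infty}-\frac1n\log\Tr\bar S^{1+\rho}=\min_t\,[\rho H(t)+(1+\rho)D(t)]
\end{equation*}
and $\Esp(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R]$. For the symmetric channel the uniform input is optimal by symmetry, so this is the sphere packing exponent of \cite{Dalai}. For the coherent-state channel we take it as the definition.

The function $H+2D$ has a unique minimizer $\tau$, given in Table \ref{tab:def}. We put
\begin{equation*}
R_\tau=H(\tau),\qquad \Rcrit=H(\tau)+D(\tau),\qquad \Rcut=H(\tau)+2D(\tau).
\end{equation*}
Since $E_0(1)=\Rcut$ and $E_0'(1)=\Rcrit$, we have
\begin{equation}
\Esp(R)>\Rcut-R\qquad\text{for }R<\Rcrit.
\label{eq:strict}
\end{equation}

\begin{table}[ht]
\centering
\caption{Constants associated with the two channels.}
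\label{tab:def}
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|c|c|c|c|c}
 & $\tau$ & $\zeta_0$ & $\sigma_0$ & $\sigma_1$ & $\ell(1,\sigma)$\\ \hline
symmetric & $\dfrac{\qb\beta^2}{1+\qb\beta^2}$ & $\dfrac{2\beta+(q-2)\beta^2}{1+\qb\beta^2}$ & $\beta$ & $\dfrac1{1+\sqrt{(1-\beta)(1+\qb\beta)}}$ & $\log(1-s+s\sigma)$\\
coherent & $\dfrac{\sqrt{1+4N^2}-1}{2}$ & $\dfrac\tau N$ & $\dfrac\tau N$ & $\dfrac12$ & $N(\sigma-1)$
\end{tabular}
\end{table}

The table also defines $\zeta_0,\sigma_0,\sigma_1\in(0,1)$. The last rate we need is
\begin{equation}
\Rlist=\Rcut+2\,[\ell(1,\sigma_*)-\tau\log\sigma_*],\qquad \sigma_*=\max(\sigma_0,\sigma_1).
\label{eq:Rlist}
\end{equation}
It is shown in the Appendix that
\begin{equation}
R_\tau\le\Rlist<\Rcrit,
\label{eq:order}
\end{equation}
with equality on the left when $\sigma_0\ge\sigma_1$.

For the symmetric channel it is convenient to use the decreasing function $v(x)=(1-x)/(1+\qb x)$. If $y=(2x+(q-2)x^2)/(1+\qb x^2)$, then
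\begin{equation}
1-y=\frac{(1-x)^2}{1+\qb x^2},\qquad 1+\qb y=\frac{(1+\qb x)^2}{1+\qb x^2},\qquad v(y)=v(x)^2.
\label{eq:double}
\end{equation}
Both $(x,y)=(\beta,\zeta_0)$ and $(x,y)=(\beta\sigma_1,\beta)$ are pairs of this kind.

\section{A Preview: the Handle Inequality}
\label{sec:preview}

For vectors $T_1,\ldots,T_M$ and a unit vector $f$ in any Hilbert space,
\begin{equation}
\sum_{m,m'}\braket{T_m}{T_{m'}}=\Big\|\sum_mT_m\Big\|^2\ge\Big|\sum_m\braket f{T_m}\Big|^2.
\label{eq:handle}
\end{equation}
An inequality of this kind is the basis of the umbrella bound \cite[Sec. III]{Dalai}, where $f$ is the handle. Take the operators $T_m=\ket{\psi_m}\bra{\psi_m}$ with the Hilbert--Schmidt product, and the handle $f=\bar S/\|\bar S\|_2$. We obtain
\begin{equation*}
\frac1M\sum_{m\neq m'}|G(m,m')|^2\ge Me^{-n\Rcut+o(n)}-1 .
\end{equation*}
The first term on the right is the bound we want for $\Pe$. There are two obstacles. The term $-1$, which comes from the diagonal, makes the inequality empty below the cutoff rate. Moreover, the left side is a union bound, and it can be much larger than $\Pe$.

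Projecting the states on a level near $\tau n$ removes the first obstacle. It preserves the exponent of the first term and reduces the diagonal term to $e^{-2nD(\tau)}$. To remove the second, we apply the decoder to the states before projecting them. We will see that the overlaps of the resulting vectors must be paid for either by errors or by lists, and that lists are too small to pay for them when $R>\Rlist$.

\section{A Representation Built from the Decoder}
\label{sec:rep}

Fix a code and a decoder with list size $L$, and define
\begin{gather*}
\phi_m=A_m\psi_m,\qquad e_m=\psi_m-\phi_m,\qquad \theta=\sqrt{LM(\Pe+e^{-n^2})},\\
\Gamma(m,m')=\braket{\phi_m}{\phi_{m'}},\qquad U_k(m,m')=\bra{\phi_m}\Pi_k\ket{\phi_{m'}},\qquad X_k=\sum_m\Pi_k\ket{\phi_m}\bra{\phi_m}\Pi_k.
\end{gather*}
The matrices $U_k$ are positive semidefinite, they sum to $\Gamma$, and $\|U_k\|_2=\|X_k\|_2$.

Since $0\le A_m\le\mathds1$, we have $\|e_m\|^2\le\Pem$ and $\ket{\phi_m}\bra{\phi_m}\le A_m^2\le A_m$. Since $\sum_mA_m\le L\mathds1$, every vector $y$ satisfies
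\begin{equation}
\sum_m|\braket y{\phi_m}|^2\le L\|y\|^2.
\label{eq:bessel}
\end{equation}

The first lemma separates the part of $\Gamma$ due to lists from the part due to errors.

\begin{lemma}
\label{lem:B}
There is a matrix $B$, diagonal when $L=1$, such that
\begin{equation*}
\sum_{m,m'}|B(m,m')|\le LM,\qquad |B(m,m')|\le|G(m,m')|,\qquad\|\Gamma-B\|_2\le4\theta.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $V\psi=\sum_T\Lambda_T^{1/2}\psi\otimes\ket T$, which is an isometry, and let $Q_m=\mathds1\otimes\sum_{T\ni m}\ket T\bra T$. Put $\chi_m=Q_mV\psi_m$ and $\epsilon_m=V\psi_m-\chi_m$. Then $V^*\chi_m=\phi_m$ and $\|\epsilon_m\|^2=\Pem$. The vectors $\chi_m$ also satisfy \eqref{eq:bessel}, because $\ket{\chi_m}\bra{\chi_m}\le Q_m$. Let $B_0$ be their Gram matrix, which is diagonal when $L=1$. We have
\begin{equation*}
(B_0-\Gamma)(m,m')=\bra{\chi_m}(\mathds1-VV^*)\ket{\chi_{m'}}=-\bra{\epsilon_m}(\mathds1-VV^*)\ket{\chi_{m'}},
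\end{equation*}
and so $\|B_0-\Gamma\|_2\le\theta$.

For any numbers $y_m\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{m,m'}|B_0(m,m')|\,y_my_{m'}\le\sum_T\Big(\sum_{m\in T}y_m\|\Lambda_T^{1/2}\psi_m\|\Big)^2\le L\sum_my_m^2.
\label{eq:l1}
\end{equation}
Obtain $B$ from $B_0$ by reducing the modulus of each entry to $|G(m,m')|$ whenever it is larger. The first claim follows from \eqref{eq:l1} with $y_m=1$, and the second holds by construction.

Let $\Delta(m,m')=|B_0(m,m')-B(m,m')|$ and $Z(m,m')=\braket{\epsilon_m}{\chi_{m'}}+\braket{\chi_m}{\epsilon_{m'}}$. Then $\|Z\|_2\le2\theta$. Expanding $G(m,m')=\braket{\chi_m+\epsilon_m}{\chi_{m'}+\epsilon_{m'}}$ shows that
\begin{equation*}
\Delta(m,m')\le|Z(m,m')|+\|\epsilon_m\|\,\|\epsilon_{m'}\|.
\end{equation*}
Multiply by $\Delta(m,m')$ and sum. In the last term, use $\Delta(m,m')\le|B_0(m,m')|$ and \eqref{eq:l1} with $y_m=\|\epsilon_m\|$. This gives $\|\Delta\|_2^2\le2\theta\|\Delta\|_2+\theta^2$, so $\|\Delta\|_2\le3\theta$ and the third claim follows.
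\end{IEEEproof}

The second lemma is the handle inequality for the new representation.

\begin{lemma}
\label{lem:handle}
If $\Pe\le w_k/4$, then $\|U_k\|_2^2\ge M^2w_k^2/(16\Tr\Pi_k)$.
\end{lemma}

\begin{IEEEproof}
Apply \eqref{eq:handle} to $T_m=\Pi_k\ket{\phi_m}\bra{\phi_m}\Pi_k$ with the handle $f=\Pi_k/\sqrt{\Tr\Pi_k}$. The left side is $\|U_k\|_2^2$. Since $w_k\le2\|\Pi_k\phi_m\|^2+2\|e_m\|^2$, we have $\sum_m\Tr T_m\ge M(w_k/2-\Pe)\ge Mw_k/4$.
\end{IEEEproof}

The vectors $\phi_m$ are not product vectors, and we have no formula for their overlaps. However, they inherit the recurrence \eqref{eq:ladder} up to an error of order $\theta$.

\begin{lemma}
\label{lem:rec}
For $0\le k\le n^2$,
\begin{equation}
\zeta\circ U_k=p_k^+U_{k+1}+p_k^0U_k+p_k^-U_{k-1}+W_k,\qquad\|W_k\|_2\le\poly(n)\,\theta,
\label{eq:rec}
\end{equation}
and
\begin{equation}
\Big\|X_k-\sum_{j,m}Y_{jk}\ket{\phi_m}\bra{\phi_m}Y_{jk}^*\Big\|_2\le\poly(n)\,\theta.
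\label{eq:rec2}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $P_j$ and $P_j'$ be the operators on $\mathbb C^M$ whose $m$-th columns are $Y_{jk}\phi_m$ and $\alpha_{mj}\Pi_k\phi_m$ respectively. By \eqref{eq:bessel}, both have operator norm at most $\poly(n)\sqrt L$. Since $Y_{jk}\psi_m=\alpha_{mj}\Pi_k\psi_m$, the $m$-th column of $P_j'-P_j$ is $(Y_{jk}-\alpha_{mj}\Pi_k)e_m$. Hence $\|P_j'-P_j\|_2\le\poly(n)\sqrt{M\Pe}$, and therefore
\begin{equation*}
\|P_j'^*P_j'-P_j^*P_j\|_2\le\poly(n)\,\theta,\qquad \|P_j'P_j'^*-P_jP_j^*\|_2\le\poly(n)\,\theta.
\end{equation*}
Now sum over the $O(n)$ values of $j$. We have $\sum_jP_j'^*P_j'=\zeta\circ U_k$, while $\sum_jP_j^*P_j$ is given by \eqref{eq:ladder}. This proves \eqref{eq:rec}. Since $\alpha_m$ is a unit vector, $\sum_jP_j'P_j'^*=X_k$, which proves \eqref{eq:rec2}.
\end{IEEEproof}

\section{The Dominant Pairs of Codewords}
\label{sec:pairs}

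From now on $k=\lfloor\tau n\rfloor$ and $U=U_k$. For $r\in[\zeta_0,1]$ and $\eta>0$, let
\begin{equation*}
\mathcal P(r,\eta)=\{(m,m'):|\zeta(m,m')-r|<\eta\}.
\end{equation*}
Pairs with $m=m'$ are allowed. We first show that one of these sets carries a constant fraction of $\|U\|_2^2$.

\begin{lemma}
\label{lem:pairs}
Consider a sequence of codes and decoders for which $\theta/\|U\|_2$ vanishes exponentially in $n$. There are a subsequence and a real number $r\in[\zeta_0,1]$ such that, for every $\eta>0$,
\begin{equation*}
\liminf_{n\to\infty}\frac1{\|U\|_2^2}\sum_{\mathcal P(r,\eta)}|U(m,m')|^2>0.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Draw a pair with probability $|U(m,m')|^2/\|U\|_2^2$, and let $\nu_n$ be the law of its correlation. Pass to a subsequence along which $\nu_n$ converges weakly to a law $\nu$ on the closed unit disc. Let $r$ be the largest modulus of a point in the support of $\nu$. It suffices to prove that $r$ itself belongs to the support and that $r\ge\zeta_0$.

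The matrices $\zeta$, $U$ and their complex conjugates are positive semidefinite. So are all their entrywise products, and hence $\int\zeta^a\bar\zeta^b\,d\nu\ge0$ for all integers $a,b\ge0$. Keeping only the terms with $a=b$ in the binomial expansion,
\begin{equation*}
\int|1+\zeta|^{2l}d\nu\ge\int\sum_{a=0}^l\binom la^2|\zeta|^{2a}d\nu\ge\frac1{l+1}\int(1+|\zeta|)^{2l}d\nu.
\end{equation*}
Take $2l$-th roots and let $l\to\infty$. Some point of the support then has $|1+\zeta|\ge1+r$. As $|\zeta|\le r$, this point is $r$.

We prove $r\ge\zeta_0$ first for the symmetric channel. At levels within a bounded distance from $k$, both $p^+$ and $p^-$ tend to $\beta/(1+\qb\beta^2)$, and $p^++p^0+p^-$ tends to $\zeta_0$. Fix $l$ and apply \eqref{eq:rec} $2l$ times. Entrywise multiplication by $\zeta$ does not increase $\|\cdot\|_2$, so
\begin{equation*}
\Big\|\zeta^{\circ2l}\circ U-\sum_{|i|\le2l}c_iU_{k+i}\Big\|_2=o(\|U\|_2)
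\end{equation*}
with coefficients $c_i\ge0$. The limit of $c_0$ is $\zeta_0^{2l}$ times the probability that a symmetric walk with steps in $\{-1,0,1\}$ is at the origin at time $2l$. That probability is the sum of the squares of the $2l+1$ probabilities at time $l$, so it is at least $1/(2l+1)$. Take the Hilbert--Schmidt product with $U$ and use $\Tr UU_{k+i}\ge0$. We get $\int\zeta^{2l}d\nu\ge\zeta_0^{2l}/(2l+1)$ for all $l$, and so $r\ge\zeta_0$.

For the coherent-state channel, $Y_{jk}=Y_{jk}\Pi_{k+1}$ and $\sum_jY_{jk}Y_{jk}^*=\frac{n+k}{nN}\Pi_k$. By \eqref{eq:ladder} and the Cauchy--Schwarz inequality, every $Z$ with $\|Z\|_2=1$ satisfies
\begin{equation*}
\Big|\Tr Z^*\sum_jY_{jk}X_{k+1}Y_{jk}^*\Big|^2\le\sum_j\|ZY_{jk}\|_2^2\,\sum_j\|Y_{jk}X_{k+1}\|_2^2\le\frac{(n+k)(k+1)}{(nN)^2}\|X_{k+1}\|_2^2.
\end{equation*}
Together with \eqref{eq:rec2} and then \eqref{eq:rec}, this gives
\begin{equation*}
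\sqrt{\frac{k+1}{n+k}}\;\|U\|_2\le p_k^+\|U_{k+1}\|_2+\poly(n)\,\theta\le\|\zeta\circ U\|_2+\poly(n)\,\theta.
\end{equation*}
Hence $\int|\zeta|^2d\nu\ge\tau/(1+\tau)$. This equals $\zeta_0^2$ because $\tau(1+\tau)=N^2$, and again $r\ge\zeta_0$.
\end{IEEEproof}

On such a set of pairs, the single level $U$ can be recovered from the sum $\Gamma$ of all levels with almost no amplification of the errors.

\begin{lemma}
\label{lem:transfer}
For the symmetric channel assume $s\neq1/2$. Let $r\in[\zeta_0,1]$ and $\delta>0$. There is $\eta>0$ such that, for large $n$, every code and decoder satisfy
\begin{equation}
\Bigg(\sum_{\mathcal P(r,\eta)}\Big|U(m,m')-B(m,m')\frac{G_k(m,m')}{G(m,m')}\Big|^2\Bigg)^{1/2}\le e^{n\delta}\,\theta,
\label{eq:transfer}
\end{equation}
and every pair in $\mathcal P(r,\eta)$ satisfies
\begin{equation}
\frac{|G_k(m,m')|^2}{|G(m,m')|}\le e^{n(\Rlist-\Rcut+\delta)}.
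\label{eq:ratio}
\end{equation}
\end{lemma}

\begin{IEEEproof}
We first show that, for $0<\sigma\le1$,
\begin{equation}
\ell(r,\sigma e^{i\varphi})\ \text{ is a non-decreasing function of }\cos\varphi.
\label{eq:mono}
\end{equation}
For the coherent-state channel it equals $N(r\sigma\cos\varphi-1)$. For the symmetric channel it is concave in $\cos\varphi$, and its derivative at $\cos\varphi=1$ is
\begin{equation*}
\frac{\qb\beta\sigma}q\left[\frac{1+\qb r}{(1+\qb\beta\sigma)^2}-\frac{1-r}{(1-\beta\sigma)^2}\right].
\end{equation*}
This is non-negative because $v(r)\le v(\zeta_0)=v(\beta)^2\le v(\beta\sigma)^2$. So \eqref{eq:mono} holds.

Next we turn the recurrence into a differential equation. Let $u(z)=\sum_{i=0}^KU_iz^i$, where $K=n$ for the symmetric channel and $K=n^2$ for the coherent-state channel. In the rest of the proof, products and quotients of matrices are taken entrywise. Multiply \eqref{eq:rec} at level $i$ by $z^i$ and sum over $i$. For the symmetric channel we obtain
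\begin{equation*}
(1+\qb\beta z)(1-\beta z)\,u'(z)=\qb\beta n\Big[(\zeta-\beta z)u(z)-\sum_{i\le K}W_iz^i\Big],
\end{equation*}
and $u(1)=\Gamma$. The factor on the left has no zero on the unit circle, since $\beta<1$ and $\qb\beta=s/(1-s)\neq1$. For the coherent-state channel we obtain
\begin{equation*}
u'(z)=nN\Big[\zeta u(z)-\zeta U_Kz^K-\sum_{i<K}W_iz^i\Big].
\end{equation*}
Here $\sum_{i\ge K}w_i\le e^{-n^2}$ for large $n$. If $\Pi$ is $\Pi_K$ or $\sum_{i>K}\Pi_i$, then \eqref{eq:bessel} gives
\begin{equation*}
\sum_{m,m'}|\bra{\phi_m}\Pi\ket{\phi_{m'}}|^2\le L\sum_m\|\Pi\phi_m\|^2\le2\theta^2.
\end{equation*}
So $U_K$ and $\Gamma-u(1)$ both have norm at most $2\theta$.

In both cases $g$ solves the homogeneous equation. Using Lemma \ref{lem:B}, we conclude that on the unit circle
\begin{equation*}
u'=\frac{g'}g\,u+F,\qquad\|F(z)\|_2\le\poly(n)\,\theta,\qquad\|u(1)-B\|_2\le6\theta.
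\end{equation*}
Integration along the shorter arc from $1$ to $z$ gives
\begin{equation*}
u(z)=u(1)\frac{g(z)}{g(1)}+\int_1^z\frac{g(z)}{g(z')}F(z')\,dz'.
\end{equation*}
By \eqref{eq:mono}, $\ell(r,z)\le\ell(r,z')$ for every $z'$ on this arc. The function $\ell$ is uniformly continuous for $|z|=1$. For small $\eta$ we thus have $|g(z)/g(z')|\le e^{n\delta/2}$ for all pairs in $\mathcal P(r,\eta)$. For these pairs,
\begin{equation*}
\Big|u(z)-B\,\frac{g(z)}{G}\Big|\le e^{n\delta/2}\Big(|u(1)-B|+\int_{-\pi}^{\pi}|F(e^{i\varphi})|\,d\varphi\Big).
\end{equation*}
The right side does not depend on $z$, so it also bounds the $k$-th Fourier coefficient $U-BG_k/G$. Its Hilbert--Schmidt norm is at most $e^{n\delta/2}\poly(n)\,\theta$. This proves \eqref{eq:transfer}.

To prove \eqref{eq:ratio}, apply Cauchy's estimate to $g$ on the circle of radius $\sigma_*$. By \eqref{eq:mono} and the continuity of $e^{\ell}$, for small $\eta$ and large $n$,
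\begin{equation*}
\frac1n\log\frac{|G_k|^2}{|G|}\le2\ell(r,\sigma_*)-\ell(r,1)-2\tau\log\sigma_*+\delta .
\end{equation*}
The right side is affine in $r$. Its slope is $N(2\sigma_*-1)$ for the coherent-state channel and $\frac\qb q\log\big(v(\beta)/v(\beta\sigma_*)^2\big)$ for the symmetric channel. Both slopes are non-negative, since $\sigma_*\ge\sigma_1$ and $v(\beta\sigma_1)^2=v(\beta)$. So we may replace $r$ by $1$. As $\ell(1,1)=0$, definition \eqref{eq:Rlist} gives \eqref{eq:ratio}.
\end{IEEEproof}

\section{Exact Reliability Below the Critical Rate}
\label{sec:main}

\begin{theorem}
\label{th:main}
For the symmetric channel with any $q\ge2$ and $c\in(0,1)$, and for the coherent-state channel with any $N>0$,
\begin{align}
E(R)&=\Rcut-R, & R_\tau&<R\le\Rcrit,\label{eq:main1}\\
E_*(R)&=\Rcut-R, & \Rlist&<R\le\Rcrit.\label{eq:main2}
\end{align}
Both intervals are non-empty.
\end{theorem}

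\begin{IEEEproof}
The last statement is \eqref{eq:order}. The inequality $E_*(R)\ge E(R)\ge\Rcut-R$ is the random coding bound \cite{BH}, \cite{HSH}. A proof is included in Section \ref{sec:two}.

For the converse, assume first that $s\neq1/2$ in the symmetric case. Let $R\le\Rcrit$ and $\gamma>0$, and suppose that there is a sequence of codes and decoders with
\begin{equation*}
M\ge e^{nR-o(n)},\qquad L=e^{o(n)},\qquad\Pe\le e^{-n(\Rcut-R+\gamma)}.
\end{equation*}
We must show that $R\le\Rlist$, and that $R\le R_\tau$ if $L=1$.

Since $\Rcut-R\ge D(\tau)$, equation \eqref{eq:HD} shows that $\Pe\le w_k/4$ for large $n$. Lemma \ref{lem:handle} then gives
\begin{equation}
\|U\|_2^2\ge M^2e^{-n\Rcut-o(n)}\ge Me^{-n(\Rcut-R)-o(n)}.
\label{eq:large}
\end{equation}
In particular $\theta\le e^{-n\gamma/2+o(n)}\|U\|_2$. Take the subsequence and the number $r$ provided by Lemma \ref{lem:pairs}. Fix $0<\delta<\gamma/2$ and take $\eta$ from Lemma \ref{lem:transfer}.

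The pairs in $\mathcal P(r,\eta)$ carry a constant fraction of $\|U\|_2^2$, while the right side of \eqref{eq:transfer} is $o(\|U\|_2)$. The triangle inequality and \eqref{eq:large} give
\begin{equation}
\sum_{\mathcal P(r,\eta)}|B(m,m')|^2\,\frac{|G_k(m,m')|^2}{|G(m,m')|^2}\ge Me^{-n(\Rcut-R)-o(n)}.
\label{eq:key}
\end{equation}

If $L=1$, the matrix $B$ is diagonal with entries of modulus at most one. The left side of \eqref{eq:key} is then at most $Mw_k^2$. Hence $R\le\Rcut-2D(\tau)=R_\tau$.

For general $L$, use $|B(m,m')|\le|G(m,m')|$ for one of the two factors $|B(m,m')|$. By \eqref{eq:ratio} and Lemma \ref{lem:B}, the left side of \eqref{eq:key} is at most
\begin{equation*}
e^{n(\Rlist-\Rcut+\delta)}\sum_{m,m'}|B(m,m')|\le LMe^{n(\Rlist-\Rcut+\delta)}.
\end{equation*}
Hence $R\le\Rlist+\delta$, and $\delta$ is arbitrarily small.

It remains to treat $s=1/2$, which can occur only for $q\ge3$. Let $0<c'<c$. Tensor products of the states with overlap $c$ and the states with overlap $c'/c$ have overlap $c'$. So the channel with overlap $c$ is obtained from the one with overlap $c'$ by an isometry and a partial trace, and its exponents are not larger. All four rates in the statement are continuous in the overlap. Letting $c'\to c$ proves the converse in the interior of the two intervals. The case $R=\Rcrit$ follows because $E$ and $E_*$ are non-increasing.
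\end{IEEEproof}

\begin{corollary}
For these channels, $E_*(R)<\Esp(R)$ whenever $\Rlist<R<\Rcrit$. There are also a binary-input channel with full-rank qubit states and a positive rate $R$ such that $E_*(R)<\Esp(R)<\infty$.
\end{corollary}

\begin{IEEEproof}
The first claim follows from \eqref{eq:strict} and \eqref{eq:main2}. For the second, take $q=2$, fix such a rate, and fix $\rho$ with $E_0(\rho)-\rho R>\Rcut-R$. Depolarize each output with probability $\varepsilon>0$, and call the new states $S_0,S_1$. A decoder can apply this noise itself, so the new channel has $E_*(R)\le\Rcut-R$. Its sphere packing exponent is finite, because the states have full rank. By its definition in \cite{Dalai}, that exponent is at least
\begin{equation*}
-\log\Tr\Big(\tfrac12S_0^{1/(1+\rho)}+\tfrac12S_1^{1/(1+\rho)}\Big)^{1+\rho}-\rho R,
\end{equation*}
which tends to $E_0(\rho)-\rho R$ as $\varepsilon\to0$.
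\end{IEEEproof}

\begin{remark}
Lemma \ref{lem:B} shows where the difference from the classical case comes from. A list decoder can absorb overlaps whose \emph{moduli} add up to about $L$ per codeword, whereas errors are caused by their \emph{squares}. Classical output sequences are either equal or orthogonal, so the two sums coincide. For the channels above the relevant overlaps are exponentially small, and absorbing them would take a list of exponential size.
\end{remark}

\begin{remark}
For $q=2$ we have $R_\tau=h\big(\frac12-\sqrt{d(1-d)}\big)$ with $d=c^2/(1+c^2)$. This is the first linear programming bound \cite{MRRW} at the relative distance that dominates the errors of a random code. The same threshold appears in \cite{BM} for the binary symmetric channel. Here it is below the critical rate for every value of the overlap. It can even be below $R_\infty$, where the sphere packing bound is infinite. For $c=0.8$, for example, $R_\tau\approx0.066$ and $R_\infty\approx0.105$.
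\end{remark}

\section{Lists of Size Two at Lower Rates}
\label{sec:two}

The interval in \eqref{eq:main2} can be shorter than the one in \eqref{eq:main1}. We now show that this cannot be avoided in general.

In both channels $|G|=e^{-n\mu(1-\re\zeta)}$, with $\mu=\frac\qb q\log\frac1c$ in the symmetric case and $\mu=N$ in the coherent case. For two independent uniform codewords, $\re\zeta$ satisfies a large deviation principle with a strictly convex rate function $I$. In the symmetric case $I(x)$ is the binary divergence between $\qb(1-x)/q$ and $\qb/q$. In the coherent case $I(x)=-\log(1-x^2)$. Direct substitution gives
\begin{equation*}
I'(\zeta_0)=2\mu,\qquad I(\zeta_0)+2\mu(1-\zeta_0)=\Rcut .
\end{equation*}
Put $\Rtwo=I(\zeta_0)+\mu(1-\zeta_0)$.

The next proof combines the Gram matrix estimate for the square root measurement \cite{HJSWW} with the fact that a diagonally dominant Gram matrix allows perfect decoding with lists of size two (see \cite{DGL}, and \cite{JRS} for the related criterion in state exclusion).

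\begin{theorem}
\label{th:two}
We have $E(R)\ge\Rcut-R$ for all $R>0$, and $E_2(R)>\Rcut-R$ for $0<R<\Rtwo$.
\end{theorem}

\begin{IEEEproof}
Suppose that $G'$ is obtained from $G$ by setting a symmetric set of off-diagonal entries to zero, and that in each row the remaining off-diagonal moduli add up to at most $1/2$. We construct unit vectors $\chi_m$ with Gram matrix $G'$ in a space with one basis vector for each set of one or two messages. For $m<m'$ with $G'(m,m')\neq0$, the components of $\chi_m$ and $\chi_{m'}$ on $\{m,m'\}$ are $|G'(m,m')|^{1/2}$ and $G'(m,m')/|G'(m,m')|^{1/2}$. The component of $\chi_m$ on $\{m\}$ completes its norm, and all other components vanish. Measuring $\chi_m$ in this basis always returns a list that contains $m$.

The columns of $\sqrt G$ and of $\sqrt{G'}$ have Gram matrices $G$ and $G'$, and $G'\ge\mathds1/2$. So there is an isometry $V$ on the span of the $\psi_m$ such that
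\begin{equation*}
\sum_m\|V\psi_m-\chi_m\|^2=\|\sqrt G-\sqrt{G'}\|_2^2\le2\|G-G'\|_2^2.
\end{equation*}
The inequality follows by expanding in the two eigenbases, since $(\sqrt a-\sqrt b)^2\le2(a-b)^2$ for $a\ge0$ and $b\ge1/2$. Applying $V$ and measuring gives $\Pe\le2\|G-G'\|_2^2/M$.

For $G'=\mathds1$ a list of size one suffices, and averaging over a random code proves the first claim.

For the second claim, choose $x<\zeta_0$ so close to $\zeta_0$ that $I'(x)>\mu$ and $R<I(x)+\mu(1-x)$. For a random pair, Laplace's method gives
\begin{align*}
\mathbb E\big[\,|G|\,;\ \re\zeta\ge x\big]&\le e^{-n[I(x)+\mu(1-x)]+o(n)},\\
\mathbb E\big[\,|G|^2;\ \re\zeta<x\big]&\le e^{-n[I(x)+2\mu(1-x)]+o(n)}.
\end{align*}
Draw $2M$ codewords, with $M=\lceil e^{nR}\rceil$. By Markov's inequality, some choice contains $M$ codewords for which both corresponding off-diagonal row sums are at most four times their means. Keep these codewords, and let $G'$ retain the entries with $\re\zeta\ge x$. The first estimate gives the row condition for large $n$. The second gives $E_2(R)\ge I(x)+2\mu(1-x)-R$, which exceeds $\Rcut-R$ by strict convexity.
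\end{IEEEproof}

So, as the rate decreases from $\Rcrit$, the function $E_*$ leaves the line $\Rcut-R$ somewhere between $\Rlist$ and $\Rtwo$. Table \ref{tab:num} shows that these two rates can be very close.

\begin{table}[ht]
\centering
\caption{Numerical values of the rates, in nats.}
\label{tab:num}
\begin{tabular}{l|ccccc}
channel & $R_\tau$ & $\Rtwo$ & $\Rlist$ & $\Rcrit$ & $\Rcut$\\ \hline
binary, $c=0.8$ & 0.066 & 0.111 & 0.113 & 0.132 & 0.198\\
coherent, $N=0.1$ & 0.056 & 0.100 & 0.104 & 0.123 & 0.190\\
coherent, $N=1$ & 1.076 & 0.863 & 1.076 & 1.161 & 1.245
\end{tabular}
\end{table}

\section{Conclusions and Future Work}

The sphere packing exponent of a classical-quantum channel is not in general its list decoding exponent. For symmetric pure-state channels and for the coherent-state channel we have found the true exponent on an interval below the critical rate, and it is attained without lists.

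The exact results are limited to these two families. Lemmas \ref{lem:B} and \ref{lem:handle} use very little about the channel, but Section \ref{sec:pairs} relies on the fact that a single correlation describes a pair of codewords. We do not know how to remove this restriction, and for mixed states we have only the strict inequality of the corollary. Two further problems are to close the gap between $\Rtwo$ and $\Rlist$, and to lower $R_\tau$ by means of mixed auxiliary states such as those of \cite{AG}.

\appendices
\section{Position of the Rate $\Rlist$}

We prove \eqref{eq:order}. Let $f(\sigma)=\ell(1,\sigma)-\tau\log\sigma$. This is the Chernoff exponent for the level distribution at $\tau$. Its minimum over $\sigma>0$ is attained at $\sigma_0$ and equals $-D(\tau)$. Hence $\Rlist\ge\Rcut-2D(\tau)=R_\tau$, with equality if $\sigma_0\ge\sigma_1$. In that case $\Rlist<\Rcrit$ because $D(\tau)>0$.

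Assume now that $\sigma_0<\sigma_1$, and write $\sigma=\sigma_1$. Then $\Rlist-\Rcrit=2f(\sigma)-f(\sigma_0)$.

For the coherent-state channel this equals $\tau(\log(4\tau/N)-1)$, which is negative since $\tau/N<1/2$.

For the symmetric channel, apply \eqref{eq:double} with $(x,y)=(\beta\sigma,\beta)$. We obtain
\begin{equation*}
e^{\Rlist-\Rcrit}=Z\left(\frac\beta{\sigma^2}\right)^{\tau},\qquad Z=\frac{1+\qb\beta^2\sigma^2}{1+\qb\beta^2}=1-\tau+\tau\sigma^2 .
\end{equation*}
The relation $\beta(1+\qb\beta^2\sigma^2)=2\beta\sigma+(q-2)\beta^2\sigma^2$ gives
\begin{equation*}
Z\,\frac\beta{\sigma^2}=\tau+(1-\tau)\Big(\frac{2\beta}\sigma-\beta^2\Big).
\end{equation*}
Using $y^\tau\le1-\tau+\tau y$, we conclude that
\begin{equation*}
e^{\Rlist-\Rcrit}\le(1-\tau)Z+\tau Z\frac\beta{\sigma^2}=1-\tau(1-\tau)(\sigma-\beta)\Big(\frac2\sigma-\sigma-\beta\Big).
\end{equation*}
This is smaller than one, because $\beta<\sigma<1$.

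\end{document}
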